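\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]

\newcommand{\core}{\operatorname{core}}
\newcommand{\odd}{\operatorname{odd}}
\newcommand{\even}{\operatorname{even}}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\title{Almost no ordered tree has a polynomial removal lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For an ordered graph $F$, let $\delta_F(\eps)$ be the least possible density of copies of $F$ in an ordered graph which is $\eps$-far from being $F$-free. Gishboliner and Tomon conjectured that $\delta_F(\eps)$ is polynomial in $\eps$ whenever the core of $F$ is a forest. We disprove this with a tree on ten vertices, for which $1/\delta_F$ is superpolynomial but at most quasi-polynomial. Moreover, the conjecture fails for almost all ordered trees. On the other hand, we prove it for all ordered star forests and all ordered trees of diameter at most four. Both results are sharp: there are counterexamples among forests of four-vertex paths and among trees of diameter five.
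\end{abstract}

\section{Introduction}

An $n$-vertex graph is \emph{$\eps$-far} from being $F$-free if at least $\eps n^2$ of its edges have to be deleted to destroy all copies of $F$. By the graph removal lemma, which goes back to Ruzsa and Szemer\'edi \cite{RS}, such a graph has at least $\delta n^{v(F)}$ copies of $F$, where $\delta>0$ depends only on $F$ and $\eps$. We write $\delta_F(\eps)$ for the largest valid $\delta$. We call $F$ \emph{easy} if $\delta_F(\eps)\ge\eps^{O(1)}$, and \emph{hard} otherwise. The general upper bound on $1/\delta_F$ is of tower type \cite{Fox}, and much work has gone into identifying the easy cases; see the survey \cite{GS}. Alon \cite{Alon} proved that the easy graphs are the bipartite ones, and Alon and Shapira \cite{AS} solved the problem for digraphs. The last open case for induced subgraphs was settled recently \cite{LFZ}.

We study this question for \emph{ordered graphs}, that is, graphs with a linearly ordered vertex set, where copies have to respect the order. The removal lemma in this setting is due to Alon, Ben-Eliezer and Fischer \cite{ABF}. A \emph{homomorphism} of ordered graphs is a weakly increasing map sending edges to edges, and $F\to H$ means that one exists. The \emph{core} of $F$ is the smallest subgraph $H$ of $F$ with $F\to H$.

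Gishboliner and Tomon \cite{GT} determined the ordered graphs with a polynomial induced removal lemma. In the non-induced case they proved that
\begin{equation}\label{eq:GT}
1/\delta_F(\eps)\ge \exp\big(\Omega(\log^2(1/\eps))\big)
\end{equation}
if $\core(F)$ has a cycle, and conjectured that $F$ is easy in all other cases. Gishboliner and \v{S}imi\'c \cite{GSim} confirmed this for ordered matchings, and asked about other forests, in particular about paths.

\subsection{Ordered forests with no polynomial removal lemma}

We show that the conjecture is false. Let $T_{10}$ be the ordered tree on $[10]$ consisting of the path $8,2,1,5,6,10,9,3$ and the edges $\{1,7\}$ and $\{4,10\}$.

\begin{theorem}\label{thm:ten}
We have $\exp\big(\Omega(\log^{3/2}(1/\eps))\big)\le 1/\delta_{T_{10}}(\eps)\le\exp\big(O(\log^2(1/\eps))\big)$.
\end{theorem}

We know of no earlier example of a hard graph, ordered or not, with a quasi-polynomial upper bound. The lower bound, in contrast, describes the typical behaviour of a tree.

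\begin{theorem}\label{thm:random}
As $k\to\infty$, all but a $o(1)$ fraction of the ordered trees $F$ on $k$ vertices satisfy
\begin{equation}\label{eq:hard}
1/\delta_F(\eps)\ge\exp\big(\Omega(\log^{3/2}(1/\eps))\big).
\end{equation}
\end{theorem}

Very small components already suffice. Let $F_0$ be the ordered forest on $[16]$ whose components are the four paths
\[
11,1,8,10;\qquad 12,2,3,13;\qquad 4,14,15,5;\qquad 7,9,16,6.
\]
The intervals $[1,2],[3,8],[9,14],[15,16]$ are independent, so $F_0\to K_4$.

\begin{theorem}\label{thm:sandwich}
Every ordered graph $F$ with $F_0\to F\to K_4$ satisfies \eqref{eq:hard}.
\end{theorem}

Contracting each of the pairs $\{5,6\},\{7,8\},\{9,10\},\{11,12\}$ to a vertex and renumbering turns $F_0$ into the path $9,3,2,8,1,6,7,12,5,11,10,4$. So this path is hard, which answers the question in \cite{GSim}. Contracting $\{1,2\}$ as well gives $T_{10}$. Thus Theorem \ref{thm:sandwich} contains the lower bound in Theorem \ref{thm:ten}.

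A slightly larger tree attains \eqref{eq:GT}. Let $\rho(q)q^2$ be the largest number of triangles in a tripartite graph with parts of size $q$ in which each edge lies in exactly one triangle. Estimating $\rho$ is the Ruzsa--Szemer\'edi problem, and the best upper bound known to us is $\rho(q)\le e^{-\Omega(\log^*q)}$, which follows from \cite{Fox}.

\begin{theorem}\label{thm:nineteen}
There is an ordered tree $T_{19}$ with $19$ vertices and diameter $5$ which satisfies \eqref{eq:GT}. Moreover, if $1/\delta_{T_{19}}(\eps)\le\exp(\log^C(1/\eps))$ for all small $\eps$, then $\rho(q)\le\exp(-(\log q)^{1/(2C)})$ for infinitely many $q$.
\end{theorem}

So a quasi-polynomial bound for all ordered trees would require major progress on the Ruzsa--Szemer\'edi problem.

Polynomial removal was recently disproved for ordered binary matrices \cite{OAI}; see also \cite{Wang}. That is an induced problem. In those examples a few entries meet all copies of the pattern, and the obstacle is that editing creates new copies. Deleting edges never creates a non-induced copy, so we need a different mechanism.

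\subsection{Ordered forests with a polynomial removal lemma}

Call an edge of a forest \emph{inner} if both of its endpoints have degree at least two.

\begin{theorem}\label{thm:easy}
If $\core(F)$ is a forest with no two disjoint inner edges, then $F$ is easy.
\end{theorem}

This extends the result of \cite{GSim} for graph matchings, and it is best possible in two senses.

\begin{corollary}\label{cor:sharp}
\begin{enumerate}
\item All ordered trees of diameter at most $d$ are easy if and only if $d\le4$.
\item Let $\mathcal C$ be a class of graphs closed under disjoint union. Then all orderings of all graphs in $\mathcal C$ are easy if and only if $\mathcal C$ consists of star forests.
\end{enumerate}
\end{corollary}

\begin{proof}
A star forest has no inner edges, and the inner edges of a tree of diameter at most $4$ share a vertex. These properties pass to subgraphs, so Theorem \ref{thm:easy} gives both ``if'' parts. Theorem \ref{thm:nineteen} completes item 1.

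If a graph in $\mathcal C$ has a cycle $v_1,\dots,v_m$, order it so that $v_1<\dots<v_m$. Every homomorphism is injective on this cycle, so \eqref{eq:GT} applies. If a forest in $\mathcal C$ contains a four-vertex path, take four disjoint copies of it and place one component of $F_0$ in each. The $4$-colouring of $F_0$ extends to the whole forest. Order the forest by colour, extending the order of $F_0$, and apply Theorem \ref{thm:sandwich}.
\end{proof}

We do not obtain a characterization of all easy ordered graphs, and leave this as an open problem.

\subsection{Preliminaries}

Throughout, $F$ has vertex set $[k]$ and at least one edge, $\eps$ is sufficiently small, and logarithms are natural. Implicit constants may depend on $F$, except in the estimates on random trees in Section \ref{sec:random}.

We write a copy of $F$ in an $n$-vertex ordered graph $G$ as an increasing tuple $x=(x_1,\dots,x_k)$. A random copy $x$, or its distribution, is \emph{$K$-spread} if $\PP(x_u=p,\,x_v=q)\le K/n^2$ for all $uv\in E(F)$ and $p,q\in V(G)$. In this case $\PP(x_v=p)\le K/n$ for every non-isolated $v$. Conditioning on an event of probability $\alpha$ gives a $(K/\alpha)$-spread copy.

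\begin{lemma}\label{lem:spread}
Suppose that for each $K\ge2$ there are $M\in\mathbb N$ and $t(K)>0$ such that every ordered graph on $n$ vertices, $M\mid n$, with a $K$-spread copy of $F$ has at least $t(K)n^k$ copies of $F$. Then $\delta_F(\eps)\ge\big(t(k^2/\eps)/(2k)\big)^k$.
\end{lemma}

\begin{proof}
Let $G$ be $\eps$-far from being $F$-free, and put $K=k^2/\eps$ and $t=t(K)$. A maximal family of edge-disjoint copies has at least $n^2/K$ members, so a uniformly random member is $K$-spread. Blow up each vertex of $G$ to an interval of length $M$, and lift each vertex of the random copy uniformly and independently. The lift is $K$-spread. So the blow-up has at least $t(Mn)^k$ copies, and there are at least $tn^k$ homomorphisms $F\to G$. At most $kn^{k-1}$ of them are not injective. If $n\ge2k/t$, this leaves $tn^k/2$ copies. Otherwise one copy is enough.
\end{proof}

\begin{lemma}\label{lem:greedy}
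Let $F$ be a tree, and let $x$ be a $K$-spread copy of $F$ in $G$. Suppose that there are fixed intervals $I_1<\dots<I_k$ such that always $x_v\in I_v$ for all $v$. Then $G$ has at least $(n/(2kK))^k$ copies of $F$.
\end{lemma}

\begin{proof}
As long as there is a pair $(v,p)$ such that the remaining copies with $x_v=p$ have total probability in $(0,1/(2kn))$, discard these copies. We lose probability at most $1/2$. Let $X_v\subseteq I_v$ be the set of remaining values of $x_v$. Then $|X_v|\ge n/(2K)$, and for $uv\in E(F)$ each vertex of $X_u$ has at least $n/(2kK)$ neighbours in $X_v$. Now embed $F$ greedily.
\end{proof}

\section{Polynomial and quasi-polynomial bounds}

Here we prove Theorem \ref{thm:easy} and the upper bound in Theorem \ref{thm:ten}. As in \cite{GSim}, we use nested partitions into intervals. Given an integer $R$, the \emph{cells of level $s$} are the $R^s$ intervals of equal length which partition $V(G)$. By Lemma \ref{lem:spread} we may assume the necessary divisibility. The \emph{children} of a cell are the $R$ cells of the next level inside it. Given $\theta>0$, a vertex \emph{sees} a cell $J$ if it has at least $\theta|J|$ neighbours in $J$.

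\subsection{Forests with no two disjoint inner edges}

The difficulty is that several vertices of a spread copy may always lie very close together. We group such vertices into classes and choose one cell for each class by maximizing a potential. Maximality will allow us to pull all the classes apart at once.

\begin{proof}[Proof of Theorem \ref{thm:easy}]
By \cite[Section 1.2]{GT}, $F$ is easy if its core is. So we may assume that $F$ is its own core, and in particular has no isolated vertices. Pairwise intersecting edges of a forest share a vertex, so some vertex $b$ lies on all inner edges. On each edge not containing $b$, choose one endpoint of degree one. Call it a \emph{tip}, and call the other endpoint its \emph{parent}. Parents, $b$ and the neighbours of $b$ are not tips, and every edge without a tip contains $b$.

Put $h=2k+1$ and $\eta=1/(4k^2k!)$. Fix an integer $R\ge\eta^{-2kh}$, put $W=R/\eta$, and let $C$ be an integer which is large in terms of $k$ and $R$. Let $x$ be a $K$-spread copy of $F$ in $G$, and set
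\[
\theta=\frac1{8kK},\qquad t=\lceil R\log(1/\theta)\rceil,\qquad L_i=C^i\lceil\log(4kK)\rceil\quad(0\le i\le k).
\]
We only use cells of level at most $L_k$. Note that $R^{L_k}=K^{O(1)}$. By Lemma \ref{lem:spread}, it is enough to find $K^{-O(1)}n^k$ copies of $F$.

\paragraph{Step 1: cleaning.}
Let $u$ be a tip with parent $v$. A level $s<L_k$ is \emph{bad} for $(x,u)$ if $x_v$ fails to see some child of the level-$s$ cell containing $x_u$. Fix a value $p$ of $x_v$. The maximal cells not seen by $p$ are disjoint, so they contain at most $\theta n$ neighbours of $p$. Now reveal the cells of a uniformly random vertex level by level. At each bad level, it enters a cell not seen by $p$ with probability at least $1/R$. So at most $(1-1/R)^tn\le\theta n$ vertices have $t$ or more bad levels and lie in no unseen cell. It follows that some tip has $t$ or more bad levels with probability at most $2k\theta K=1/4$. Also, some edge of $x$ lies inside a cell of level $L_0$ with probability at most $kKR^{-L_0}\le1/4$. Discard both events.

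For each copy, the cells of levels $L_0,\dots,L_k$ induce $k+1$ partitions of $[k]$ into intervals, each refining the previous one. Two consecutive partitions must coincide. Conditioning on the most likely outcome, we get a $K_1$-spread distribution $\mu$, where $K_1=k2^kK$, an index $i<k$, and a partition of $[k]$ into independent intervals, called \emph{classes}, with the following property. In every copy in the support of $\mu$, each class lies in one cell of level $L_{i+1}$, and distinct classes lie in distinct cells of level $L_i$.

\paragraph{Step 2: choosing the cells.}
A class is \emph{linked} if it contains a neighbour of $b$. The class of $b$ is not linked. Put $\lambda_P=2$ for linked classes $P$, and $\lambda_P=1/(2k)$ for the others. A \emph{box} $Q$ assigns to each class $P$ a cell $J_P$ of some level $s_P\in[L_i,L_{i+1}]$. Write $x\in Q$ if $x_v\in J_P$ whenever $v\in P$. Let $\beta_Q(x)\le kt$ count the pairs $(u,s)$ such that $u$ is a tip, $s$ is bad for $(x,u)$, and $s<s_P$ for the class $P$ of $u$. Define
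\[
m_Q(p)=n\sum_{x\in Q:\,x_b=p}\mu(x)W^{\beta_Q(x)},\qquad
Z_Q=\frac1n\sum_pm_Q(p)^h,\qquad
\Phi(Q)=Z_Q\prod_PR^{\lambda_Ps_P}.
\]
Fix a box $Q$ maximizing $\Phi$. We claim that $s_P<L_{i+1}$ for all $P$.

Let $s'$ be the largest level of a linked class, let $s''$ be the largest level of any class, and put $B=K_1W^{kt}$. As $\mu$ is $K_1$-spread, we have $m_Q(p)\le BR^{-s'}$ for all $p$, and $\frac1n\sum_pm_Q(p)\le BR^{-s''}$. Hence
\[
\Phi(Q)\le B^hR^{-2ks'-s''}\cdot R^{2ks'+s''/2}=B^hR^{-s''/2}.
\]
On the other hand, some box with all levels equal to $L_i$ has $\mu$-measure at least $R^{-kL_i}$, so $\Phi(Q)\ge R^{-hkL_i}$ by convexity. Thus $s''\le2h(kL_i+\log_RB)$. Since $\log_RB=O(L_0)$ with a constant independent of $C$, we get $s''<CL_i=L_{i+1}$, as claimed.

Define a probability distribution on the copies $x\in Q$ by
\[
\nu(x)=m_Q(x_b)^{h-1}\mu(x)W^{\beta_Q(x)}/Z_Q.
\]
We have $\nu\le B^h\mu/Z_Q$ and $Z_Q\ge R^{-(h+2)kL_k}$. So $\nu$ is $K_2$-spread with $K_2=K^{O(1)}$. Note that $\nu(x_b=p)=m_Q(p)^h/(nZ_Q)$. Let $\nu_p$ be $\nu$ conditioned on $x_b=p$, and let $\EE_p$ denote expectation with $p$ distributed as $x_b$ under $\nu$.

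Fix a class $P$. By the claim, in each copy the whole class lies in one child of $J_P$. Let $E_J$ be the event that this child is $J$, and let $D_P$ be the event that $s_P$ is bad for some tip in $P$. Replacing $J_P$ by $J$ gives a box $Q'$ with
\[
m_{Q'}(p)\ge m_Q(p)\max\{\nu_p(E_J),\;W\nu_p(E_J\cap D_P)\}.
\]
As $\Phi(Q')\le\Phi(Q)$, we obtain $\EE_p[\nu_p(E_J)^h]\le R^{-\lambda_P}$ and $\EE_p[\nu_p(E_J\cap D_P)^h]\le W^{-h}$. There are $R$ children, so Jensen's inequality gives
\begin{equation}\label{eq:three}
\max_J\nu(E_J)\le\eta,\qquad \nu(D_P)\le R/W=\eta,\qquad
\EE_p\max_J\nu_p(E_J)\le R^{-1/h}\le\eta\ \text{ if $P$ is linked}.
\end{equation}

\paragraph{Step 3: counting.}
Sample $x^b$ from $\nu$ and put $p=x^b_b$. Then, independently for each $v\ne b$, sample $x^v$ from $\nu_p$ if the class of $v$ is linked, and from $\nu$ otherwise. Each $x^v$ has distribution $\nu$. Put $y_v=x^v_v$, and for $v\in P$ let $I_v$ be the child of $J_P$ containing $y_v$.

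The cells $I_v$ of the unlinked classes are independent, and identically distributed within each class. Given all the samples for these classes, the same holds for the linked classes. So with probability at least $\prod_P1/|P|!\ge1/k!$, the cells $I_v$ are weakly increasing along every class. By \eqref{eq:three}, two given vertices of a class receive the same cell with probability at most $\eta$. If $u\in P$ is a tip with parent $v$, then $y_v$ sees $I_u$ unless $x^v\in D_P$, which has probability at most $\eta$. Finally, $\nu(x_b=p)<\eta/n$ with probability at most $\eta$. The cells $J_P$ are disjoint and ordered like the classes. Hence, with probability at least $1/k!-2k^2\eta=1/(2k!)$, all of the following hold: $I_1<\dots<I_k$; the vertex $y_v$ sees $I_u$ for every tip $u$ with parent $v$; and $\nu(x_b=p)\ge\eta/n$.

Let $k'$ be the number of non-tips. The probability that this event occurs and that the $y_v$ take prescribed values on the non-tips is at most $(K_2/(\eta n))^{k'}$. So at least $(\eta n/K_2)^{k'}/(2k!)$ such $k'$-tuples occur. In each of them $y_by_v\in E(G)$ for all neighbours $v$ of $b$, because $x^v_b=p$. Each tuple extends to at least $(\theta R^{-L_k}n)^{k-k'}$ copies of $F$, by choosing for every tip $u$ a neighbour of its parent in $I_u$. This gives $K^{-O(1)}n^k$ copies.
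\end{proof}

\subsection{The ten-vertex tree}

The idea is to move vertex $2$ to the left and vertex $9$ to the right, making room for the four leaves. A standard entropy increment argument provides a level at which both moves are possible.

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:ten}]
Let $x$ be a $K$-spread copy of $T_{10}$, and let $\eta>0$ be a small absolute constant. Put $R=\lceil K/\eta\rceil$, $\theta=\eta/K$ and $L=\lceil4\eta^{-2}\log K\rceil$. Below, $(v,u)$ ranges over the pendant edges $(1,7),(2,8),(9,3),(10,4)$.

Let $J_s(p)$ be the level-$s$ cell containing $p$, and let $\mathsf H$ denote entropy. Since $\mathsf H(x_v,J_L(x_u))\ge\log(nR^L/K)$ and $\mathsf H(x_v)\le\log n$, the chain rule gives
\[
\sum_{s<L}\Big(\log R-\mathsf H\big(J_{s+1}(x_u)\mid x_v,J_s(x_u)\big)\Big)\le\log K.
\]
The summands are non-negative, so we can fix $s<L$ for which the summand is at most $\eta^2$ for all four edges. From now on, \emph{blocks} have level $s$ and \emph{cells} have level $s+1$. We identify the cells with consecutive integers. For a vertex $p$, let $B(p)$ be its block, $c(p)$ its cell, and $j(p)\in[R]$ the position of this cell in the block. Write $B[j]$ for the $j$th cell of a block $B$, with $j$ read modulo $R$. Let $U\in[R]$ be uniform and independent of everything else. By Pinsker's inequality,
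\begin{equation}\label{eq:tv}
(x_v,B(x_u),j(x_u))\text{ and }(x_v,B(x_u),U)\text{ have total variation distance at most }\eta.
\end{equation}
The probability that $x_v$ does not see $c(x_u)$ is at most $K\theta=\eta$. Therefore
\begin{equation}\label{eq:see}
\PP\big(x_v\text{ does not see }B(x_u)[U]\big)\le2\eta.
\end{equation}

Given $x$, sample two more copies $y,z$ independently. The copy $y$ is drawn from the distribution of $x$ conditioned on the observed value of $(x_1,B(x_8))$, and $z$ is drawn likewise using $(x_{10},B(x_3))$. Each has the same distribution as $x$.

We claim that with probability $1-O(\sqrt\eta)$ there are cells $I_7$ and $I_8$, seen by $x_1$ and $y_2$ respectively, with
\begin{equation}\label{eq:cells}
c(x_7)<I_7<I_8\le c(x_8)+2.
\end{equation}
Take $I_7=c(x_7)+1$. By \eqref{eq:tv} and \eqref{eq:see}, with probability $1-O(\eta)$ we have $j(x_7)\le R-2$ and $x_1$ sees $I_7$. By the same facts and Markov's inequality, with probability $1-O(\sqrt\eta)$ the vertex $y_2$ sees all but at most $\sqrt\eta R$ cells of $B(y_8)=B(x_8)$, and $j(x_8)>\sqrt\eta R$. Then $y_2$ sees a cell $I_8\le c(x_8)$ of $B(x_8)$. This settles the case $B(x_7)\ne B(x_8)$.

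If $B(x_7)=B(x_8)$, take $I_8=c(x_7)+2$ instead. Let $f(p,B,j)$ be the probability that $x_2$ does not see $B[j]$, given $(x_1,B(x_8))=(p,B)$. Call $(p,B)$ good if this is defined and $\EE f(p,B,U)\le\sqrt\eta$. By \eqref{eq:see}, the pair $(x_1,B(x_8))$ is good with probability at least $1-2\sqrt\eta$. Let $f^*=f$ on good pairs and $f^*=0$ elsewhere. The probability that $B(x_7)=B(x_8)$, the pair is good, and $y_2$ does not see $B(x_7)[j(x_7)+2]$ is at most
\[
\EE f^*(x_1,B(x_7),j(x_7)+2)\le\sqrt\eta+\eta,
\]
by \eqref{eq:tv}. This proves the claim. The map $i\mapsto11-i$ preserves the edges of $T_{10}$. So, symmetrically, with probability $1-O(\sqrt\eta)$ there are cells $I_3$ and $I_4$, seen by $z_9$ and $x_{10}$ respectively, with $c(x_3)-2\le I_3<I_4<c(x_4)$.

Each of $\PP(y_2\le x_2\mid x)$ and $\PP(z_9\ge x_9\mid x)$ exceeds $1/4$ with probability at least $3/4$. Hence $\PP(y_2\le x_2,\,z_9\ge x_9)\ge1/32$. Next, the probability that $x_1=p$ and $x_2$ lies in one of five given cells is at most $5K/(nR^{s+1})$. Summing over the $nR^s$ values of $(x_1,B(x_8))$ gives $\PP(|c(y_2)-c(x_2)|\le2)\le5K/R\le5\eta$, and likewise for $z_9$ and $x_9$. Finally, each of the edges $x_1y_2$, $x_5x_6$, $z_9x_{10}$ lies inside a cell with probability at most $K/R\le\eta$. Together with \eqref{eq:cells}, this shows that with probability at least $1/64$ the four cells exist and
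\[
c(x_1)<c(y_2)<I_3<I_4<c(x_5)<c(x_6)<I_7<I_8<c(z_9)<c(x_{10}).
\]
Condition on this event and on the most likely sequence of ten cells. Extend $x_1,y_2,x_5,x_6,z_9,x_{10}$ to a copy of $T_{10}$ by choosing each leaf $u$ uniformly among the neighbours of its parent in $I_u$. The resulting copy is $K'$-spread with $K'=64R^{11L}K/\theta=\exp(O(\log^2K))$. Lemmas \ref{lem:greedy} and \ref{lem:spread} complete the proof.
\end{proof}

\section{Lower bounds}

The constructions of \cite{RS,Alon,GT} use a cycle of $F$ to produce a linear equation which has only trivial solutions in a Behrend set. We let the vertex order close the cycles. The vertices of the host graph are sequences, ordered lexicographically. If the first and last vertices of an interval of $F$ agree in their initial coordinates, then the whole interval does. In these coordinates, a path with both ends in the interval behaves like a cycle. Such cycles force a second interval to agree in one more coordinate, and then the two intervals exchange roles.

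We start with a general setting. Let $H$ be an ordered graph on $[r]$, let $X_1,\dots,X_r$ be finite ordered sets, regarded as disjoint, and let $\xi$ be a random element of $X_1\times\dots\times X_r$ such that
\begin{equation}\label{eq:pair}
\PP(\xi_i=x,\,\xi_j=y)\le\frac K{|X_i||X_j|}\qquad\text{for all }ij\in E(H),\ x\in X_i,\ y\in X_j.
\end{equation}
Let $\Gamma$ be the ordered graph with parts $X_1<\dots<X_r$ in which $x\in X_i$ and $y\in X_j$ are adjacent if $ij\in E(H)$ and this probability is positive. Note that $\Gamma\to H$.

\begin{lemma}\label{lem:blowup}
Suppose that $F\to H$. Suppose also that there are $v\in V(F)$ and $i\in[r]$ such that, for homomorphisms $\varphi:F\to\Gamma$, the value $\varphi(v)$ always lies in $X_i$ and is determined by the other values of $\varphi$. Then $\delta_F(\eps)\le1/|X_i|$ for all $\eps\le1/(k^2r^2K)$.
\end{lemma}

\begin{proof}
Let $n$ be a large multiple of $r\prod_j|X_j|$. Form $G$ by blowing up each vertex of each $X_j$ to an interval of length $n/(r|X_j|)$. Fix a homomorphism $\psi:F\to H$. Sample $\xi$, and then independently for each $j$ map $\psi^{-1}(j)$ in increasing order onto a uniformly random subset of the blow-up of $\xi_j$. This gives a copy of $F$, which uses any given edge with probability at most $k^2r^2K/n^2$. So every set of edges meeting all copies has size at least $\eps n^2$. On the other hand, any $k-1$ vertices chosen for $V(F)\setminus\{v\}$ extend to at most $n/|X_i|$ copies.
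\end{proof}

We use the following form of Behrend's construction \cite{Behrend}; see \cite[Lemma 3.2]{GT} and \cite{Alon}.

\begin{lemma}\label{lem:behrend}
For fixed $h$ and every $q$ there is $S\subseteq[q]$ with $|S|\ge qe^{-O(\sqrt{\log q})}$ such that the following holds. If $p_1,\dots,p_t$ are positive integers with sum at most $2h$, and $s_0,\dots,s_t\in S$ satisfy $\sum_{i=1}^tp_is_i=(\sum_{i=1}^tp_i)s_0$, then $s_0=\dots=s_t$.
\end{lemma}

\subsection{The main construction}

Fix $h\ge1$, and call the numbers $1/h,2/h,\dots,2$ \emph{slopes}. Let $q$ be large, take $S$ from Lemma \ref{lem:behrend}, and put $L=\lfloor\sqrt{\log q}\rfloor$. Choose $\sigma_1,\dots,\sigma_{2L}\in S$ uniformly and independently, and put $z_j=\sigma_1+\dots+\sigma_j$, with $z_0=0$. For a slope $\lambda$, define the random vectors
\[
\odd(\lambda)=(z_{j-1}+\lambda\sigma_j)_{j=1,3,\dots,2L-1},\qquad
\even(\lambda)=(z_{j-1}+\lambda\sigma_j)_{j=2,4,\dots,2L}.
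\]
They take values in $V^L$, where $V=\{1/h,2/h,\dots,(2L+1)q\}$. We order $V^L$ lexicographically. We write $u(j)$ for the coordinate of a vector $u$ which carries the index $j$ above, and put $u(0)=0$.

Suppose that some vertices of $H$ are given a \emph{type} of the form $\odd(\lambda)$ or $\even(\lambda)$, with no two adjacent vertices having the same type. If $i$ has a type, let $X_i=V^L$ and let $\xi_i$ be the corresponding vector. We then say that the vertices of $X_i$ have this type too. Otherwise let $X_i$ be a single point. This defines $\Gamma$.

\begin{lemma}\label{lem:types}
Condition \eqref{eq:pair} holds with $K=q^{O(1)}$. Consequently, if for all large $q$ the hypotheses of Lemma \ref{lem:blowup} hold with a typed vertex $i$, then $F$ satisfies \eqref{eq:hard}.
\end{lemma}

\begin{proof}
Two vectors of different types determine $\sigma_1,\dots,\sigma_{2L-1}$. Indeed, if they have the same parity, then they determine $z_{j-1}$ and $z_j$ for all $j$ of that parity. If they have opposite parities, then we recover $\sigma_1,\sigma_2,\dots$ in turn, starting from $z_0=0$. So they take given values with probability at most $|S|^{1-2L}$, and we may take $K=q(|V|/|S|)^{2L}=q^{O(1)}$. Summing over the values of one vector handles the edges with an untyped endpoint. Lemma \ref{lem:blowup} now gives $\delta_F(\eps)\le q^{-L}$ with $q=\lfloor\eps^{-c}\rfloor$, for a small constant $c>0$.
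\end{proof}

\begin{lemma}\label{lem:walk}
Let $j\in[2L]$ be odd, and let $u_0,u_1,\dots,u_{t+1}$ be a walk in $\Gamma$. Suppose that $u_1,\dots,u_t$ have types $\odd(\lambda_1),\dots,\odd(\lambda_t)$ with $\lambda_1<\dots<\lambda_t$, that $u_0$ and $u_{t+1}$ have type $\even(1)$, and that $u_0(j-1)=u_{t+1}(j-1)=z$. Then there is $\sigma\in S$ with $u_i(j)=z+\lambda_i\sigma$ for all $i\in[t]$. The same holds with odd and even interchanged.
\end{lemma}

\begin{proof}
Put $\lambda_0=0$, $w_0=z$ and $w_i=u_i(j)$ for $i\in[t]$. By the definition of the edges, there are $s_0,\dots,s_t\in S$ with $w_i-w_{i-1}=(\lambda_i-\lambda_{i-1})s_i$ for $i\in[t]$ and $w_t-w_0=\lambda_ts_0$. Hence $\sum_i(\lambda_i-\lambda_{i-1})s_i=\lambda_ts_0$. Multiply by $h$ and apply Lemma \ref{lem:behrend}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sandwich}]
Take $h=1$ and $H=K_4$, with types $\odd(2),\odd(1),\even(1),\even(2)$ in this order. There is only one homomorphism $F_0\to K_4$. Indeed, the edges $\{2,3\}$ and $\{14,15\}$ force $[3,14]$ into $\{2,3\}$, and then the edges $\{8,10\}$ and $\{7,9\}$ force $8\mapsto2$ and $9\mapsto3$. So every homomorphism $i\mapsto u_i$ from $F_0$ to $\Gamma$ sends $[1,2],[3,8],[9,14],[15,16]$ to $X_1,X_2,X_3,X_4$ respectively.

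We show by induction on $j$ that coordinate $j$ is constant on each of $[1,2]$ and $[3,8]$ if $j$ is odd, and on each of $[9,14]$ and $[15,16]$ if $j$ is even. The case $j=0$ is trivial. Let $j$ be odd, and let $z$ be the common value of coordinate $j-1$ on $[9,14]$. Lemma \ref{lem:walk}, applied to the paths $13,3,2,12$ and $10,8,1,11$, gives
\begin{equation}\label{eq:reflect}
u_2(j)=2u_3(j)-z,\qquad u_1(j)=2u_8(j)-z.
\end{equation}
The earlier coordinates agree by induction, so the lexicographic order gives $u_1(j)\le u_2(j)$ and $u_3(j)\le\dots\le u_8(j)$. By \eqref{eq:reflect}, all these inequalities are equalities. For even $j$, argue in the same way with the paths $7,9,16,6$ and $4,14,15,5$.

By \eqref{eq:reflect}, $u_2$ is determined by $u_3$ and $u_9$. Fix a homomorphism $\pi:F_0\to F$. Then $\pi(2)<\pi(3)\le\pi(9)$, so the hypotheses of Lemma \ref{lem:blowup} hold for $F$ with $v=\pi(2)$ and $i=1$. Apply Lemma \ref{lem:types}.
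\end{proof}

A \emph{tripod} is a subdivision of $K_{1,3}$. Its \emph{legs} join its \emph{centre} to its three \emph{ends}. For disjoint intervals $A,C$ of $F$, an \emph{$(A,C)$-tripod} is a tripod in $F$ whose ends lie in $C$, which has $\min A$ and $\max A$ as interior vertices of two different legs, and which has no other vertices in $A\cup C$.

\begin{lemma}\label{lem:tripods}
Let $A,C$ be disjoint independent intervals of $F$. Let $H$ be obtained by contracting each of them to a vertex, and let $\psi:F\to H$ be the quotient map. Suppose that $F$ contains an $(A,C)$-tripod $Y$ and a $(C,A)$-tripod $Y'$ which are vertex-disjoint, and that every homomorphism $F\to H$ agrees with $\psi$ on $Y\cup Y'$. Then $F$ satisfies \eqref{eq:hard}.
\end{lemma}

\begin{proof}
Take $h=k$. Let $w_1,w_2,w_3$ be the ends of $Y$, where the leg of $w_3$ avoids $A$. Assign slopes to the other vertices of $Y$ so that they increase along the path from $w_1$ to $w_3$ and along the path from $w_2$ to $w_3$. We can do this so that $\min A$ and $\max A$ get slope $1$ and no other two vertices get the same slope. If $v\in Y$ has slope $\lambda$, give $\psi(v)$ the type $\odd(\lambda)$. Do the same for $Y'$ with even types. Then $\psi(A)$ has type $\odd(1)$, $\psi(C)$ has type $\even(1)$, and no two vertices of $H$ have the same type.

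Let $\varphi:F\to\Gamma$ be a homomorphism. By assumption $\varphi(v)\in X_{\psi(v)}$ for $v\in Y\cup Y'$, and hence also for $v\in A\cup C$. We show by induction that coordinate $j$ is constant on $\varphi(A)$ for odd $j$, and on $\varphi(C)$ for even $j$. Again $j=0$ is trivial. Let $j$ be odd; the even case is symmetric. Apply Lemma \ref{lem:walk} to the two paths above. They share the centre of $Y$, so they give the same $\sigma$. Hence $\varphi(\min A)$ and $\varphi(\max A)$ agree in coordinate $j$. They agree in all earlier coordinates by induction, so the lexicographic order makes coordinate $j$ constant on $\varphi(A)$.

Thus $\varphi(\max A)=\varphi(\min A)$, and Lemma \ref{lem:types} applies with $v=\max A$.
\end{proof}

\subsection{Random trees}\label{sec:random}

Let $F$ be a uniformly random tree on $[k]$. We show that Lemma \ref{lem:tripods} applies with high probability (whp) as $k\to\infty$. Put $g=\lfloor k^{0.01}\rfloor$ and $\ell=\lfloor k^{0.499}\rfloor$. It is classical that whp $F$ has maximum degree at most $\log k$ and diameter at most $k^{0.51}$; see \cite{Moon}.

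Let $F^+$ be the graph on $[k]$ in which distinct $x,y$ are adjacent if some edge $uv$ of $F$ has $|x-u|\le g$ and $|y-v|\le g$.

\begin{lemma}\label{lem:rigid}
Whp, every homomorphism $\varphi:F\to F^+$ satisfies $|\varphi(v)-v|\le10g$ for all $v$.
\end{lemma}

\begin{proof}
Let $f:[k-1]\to[k]$ be a uniformly random function. The pairs $\{u,f(u)\}$ form a tree with probability $1/k$, and each tree arises from exactly one $f$. So we may work with $f$, provided that our error probabilities are $o(1/k)$. Put $w=\lceil k^{0.6}\rceil$. A given interval of $w$ vertices contains no pair $\{u,f(u)\}$ with probability $\exp(-\Omega(k^{0.2}))$. Hence it suffices to consider trees of maximum degree at most $\log k$ in which every independent interval, and so every fibre of $\varphi$, has fewer than $w$ vertices.

Suppose that $\Delta=\max_u|\varphi(u)-u|>10g$. By symmetry we may assume that $\varphi(v)=v+\Delta$ for some $v$. Fix $v$ and $\Delta$, and put
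\[
m=\lfloor\Delta/2\rfloor,\qquad I=[v,v+m-1],\qquad J=(I+\Delta)\cap[k].
\]
Then $\varphi(I)\subseteq J$ and $|J|\le\min\{\Delta/2,k-\Delta\}\le k/3$. Let $J^+$ consist of the elements of $[k]$ which differ by at most $g$ from an element of $J$. It is disjoint from $I$, and $|J^+|\le k/2$. Expose $f$ outside $I$, and expose all values of $f$ which lie in $J^+$. Except with probability $e^{-m/8}$, the set $I'\subseteq I$ of unexposed vertices has size at least $m/4$. The values of $f$ on $I'$ are independent and uniform in $[k]\setminus J^+$. The neighbourhoods in $F^+$ of the vertices of $J$ are now determined, and we may assume that each has size at most $(2g+1)^2\log k$.

There are at most $4^m$ choices for $\varphi|_I$. If $\Delta>w$, we also specify $\varphi(1),\varphi(w+1),\varphi(2w+1),\dots$, in at most $k^{k^{0.4}+1}\le2^m$ ways. Now each fibre $\varphi^{-1}(y)$ is confined to a known interval of at most $2w+1$ vertices. For $\Delta\le w$ this follows from the definition of $\Delta$. For $\Delta>w$ it holds because the specified values are strictly increasing. For $u\in I'$, the vertex $\varphi(f(u))$ must be a neighbour of $\varphi(u)$ in $F^+$. So $f(u)$ must lie in a known set of size at most $(2w+1)(2g+1)^2\log k\le k^{0.63}$.

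Thus $\varphi$ exists with probability at most $e^{-m/8}+8^m(2k^{-0.37})^{m/4}=e^{-\Omega(g)}$. Summing over $v$ and $\Delta$ gives $o(1/k)$.
\end{proof}

The next lemma concerns only the underlying unordered tree.

\begin{lemma}\label{lem:shape}
Whp, $F$ has vertex sets $P_1,P_2,P_1',P_2'$ of size $\ell$ and $W_1,W_2,W_3,W_1',W_2',W_3'$ of size at least $k^{0.999}$, pairwise at distance at least $3$ in $F$, with the following property. For all choices of $w_i\in W_i$ and $w_i'\in W_i'$, the triples $w_1,w_2,w_3$ and $w_1',w_2',w_3'$ are the ends of vertex-disjoint tripods, and for $i=1,2$ the legs ending at $w_i$ and $w_i'$ contain $P_i$ and $P_i'$, respectively, in their interiors.
\end{lemma}

\begin{proof}
Fix $j>9$, let $v_1,\dots,v_j$ be independent uniform vertices, and let $R_i$ be the subtree spanned by $v_1,\dots,v_i$. We use the following theorem of Aldous \cite{Aldous}. Whp $R_j$ is a subdivision of a tree with leaves $v_1,\dots,v_j$ and all other degrees equal to $3$. This cubic tree is asymptotically uniformly distributed, and the lengths of its subdivided edges, divided by $\sqrt k$, converge in distribution to almost surely positive limits. In particular, whp all these lengths exceed $2\ell$.

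A cubic tree with nine leaves has an edge with at least three leaves on either side. So $R_9$ contains two disjoint tripods with ends among $v_1,\dots,v_9$. A uniform cubic tree can be grown by repeatedly attaching a new leaf to the middle of a uniformly random edge. Hence, except with probability at most $9\prod_{i=9}^{j-1}(1-\frac1{2i-3})+o(1)$, each of the nine pendant paths of $R_9$ has a branch vertex of $R_j$ in its interior.

For each end of the two tripods, take such a branch vertex $u$ on its pendant path, and let $e$ be the first edge on the path from $u$ to the centre of the tripod. Let $W$ be the component of $F-e$ containing $u$. Let $P$ consist of the middle $\ell$ vertices of the subdivided edge of $R_j$ which contains $e$. Keep all six sets $W$, and two of the sets $P$ from each tripod.

It remains to check the sizes of the sets $W$. Each contains at least two of $v_1,\dots,v_j$. Call a set \emph{small} if it is a component of $F-e'$ for some edge $e'$ and has fewer than $k^{0.999}$ vertices. The small sets containing a given vertex are nested. So the probability that two of the $v_i$ lie in a common small set is at most $j^2k^{-0.001}=o(1)$. Since the product above tends to $0$ as $j\to\infty$, the lemma follows.
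\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:random}]
Fix a tree with maximum degree at most $\log k$, diameter at most $k^{0.51}$, and ten sets as in Lemma \ref{lem:shape}. Label its vertices by a uniformly random bijection to $[k]$. Call a tuple of ten vertices $p_i,p_i',w_i,w_i'$, one from each of the corresponding sets, \emph{admissible} if
\[
p_1<w_1',w_2',w_3'<p_2<p_1+g\qquad\text{and}\qquad p_1'<w_1,w_2,w_3<p_2'<p_1'+g.
\]

First we show that whp an admissible tuple exists. The two conditions involve different vertices, so by symmetry it is enough to satisfy the first. Expose the labels of $P_1$. Whp all but $o(\ell)$ of them differ by more than $g$ from all the others and from $k$. So $\Omega(\ell g)$ unused labels $x$ satisfy $g/2\le x-p<g$ for some $p\in P_1$. The set $P_2$ avoids these labels with probability $\exp(-\Omega(\ell^2g/k))=o(1)$. This gives $p_1$ and $p_2$. Since $\ell^3g^2/k^2=o(1)$, whp no $g$ consecutive labels contain three vertices of $P_1\cup P_2$. So the $\Omega(g)$ labels between $p_1$ and $p_2$ are unused, and each $W_i'$ avoids them with probability $\exp(-\Omega(gk^{-0.001}))=o(1)$.

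For an admissible tuple, put $A=[p_1,p_2]$ and $C=[p_1',p_2']$, and let $Y,Y'$ be the tripods with ends $w_i$ and $w_i'$. They have $O(k^{0.51})$ vertices. We claim that whp every admissible tuple has $A\cap C=\emptyset$ and satisfies the following.
\begin{enumerate}
\item The only vertices of $Y\cup Y'$ in $A\cup C$ are those of the tuple.
\item The intervals $A$ and $C$ are independent.
\item If $uv$ is an edge of $Y\cup Y'$, then no other edge $u'v'$ has $|u-u'|\le11g$ and $|v-v'|\le11g$.
\end{enumerate}
The expected number of admissible tuples is $O(\ell^4k^6(g/k)^8)=O(g^8)$, and the expected number with $A\cap C\ne\emptyset$ is $O(g^9/k)$. Now condition on the labels of an admissible tuple. Item 1 fails with probability $O(gk^{-0.49})$. The vertices of the tuple are pairwise at distance at least $3$ in the tree, so item 2 fails with probability $O((g\log k+g^2)/k)$. For item 3, there are $O(k^{0.51}\log k)$ relevant pairs of edges which intersect or which both meet the tuple. Each violates item 3 with probability $O(g/k)$, as some vertex outside the tuple must get a label close to that of another specified vertex. Each of the $O(k^{1.51})$ other pairs does so with probability $O(g^2/k^2)$. So the expected number of admissible tuples violating the claim is $O(g^{10}k^{-0.49})=o(1)$.

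Thus whp $F$ has such a tuple and satisfies Lemma \ref{lem:rigid}. Then $Y$ is an $(A,C)$-tripod and $Y'$ is a $(C,A)$-tripod. Let $H$ and $\psi$ be as in Lemma \ref{lem:tripods}, and let $\varphi:F\to H$ be a homomorphism. Representing the contracted vertices by $\min A$ and $\min C$ makes $H$ a subgraph of $F^+$. Hence $\varphi$ moves each vertex by at most $10g$. Let $uv$ be an edge of $Y\cup Y'$ with $u<v$. There is an edge $u'v'$ of $F$ with $\psi(u')=\varphi(u)<\varphi(v)=\psi(v')$. Then $u'<v'$ and $|u-u'|,|v-v'|\le11g$, so $u'=u$ and $v'=v$ by item 3. Therefore $\varphi$ agrees with $\psi$ on $Y\cup Y'$, and Lemma \ref{lem:tripods} applies.
\end{proof}

\subsection{A tree of diameter five}

To reach \eqref{eq:GT}, we use two intervals to control a third. This lets the coordinates double in length in each round.

The vertex set of $T_{19}$ is $\{b\}<A<C_1<\{d\}<C_2$, where $|A|=7$ and $|C_1|=|C_2|=5$. Let $a^-,a^+$ be the first and last vertices of $A$, and let $c_i^-,c_i^+$ be those of $C_i$. Join $b$ to $a^-$, $a^+$ and $d$, and join $d$ to the four vertices $c_i^\pm$. Give each of $b,a^-,a^+$ one leaf in the interior of $C_1$ and one in the interior of $C_2$. Give each of the five vertices $d,c_1^\pm,c_2^\pm$ one leaf in the interior of $A$. The order of the leaves within each interval is arbitrary. This is a tree of diameter $5$.

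The five intervals define a homomorphism to $K_5$, and there is no other. Indeed, the edges $ba^-$, $c_1^+d$ and $dc_2^-$ force $A\cup C_1$ into $\{2,3\}$, while $a^+$ has a neighbour in $C_1$ and $c_1^-$ has a neighbour in $A$.

A \emph{triangle system} on $[q]$ is a set of triples in $[q]^3$ such that any two coordinates of a triple determine the third, and such that it contains $(x,y,z)$ whenever it contains triples of the forms $(x,y,*)$, $(x,*,z)$ and $(*,y,z)$. The largest size of a triangle system is $\rho(q)q^2$. Taking the triples $(z+\sigma,z+2\sigma,z)$, with $z\le q/3$ and $\sigma$ in a Behrend subset of $[\lfloor q/3\rfloor]$, gives the bound $\rho(q)\ge e^{-O(\sqrt{\log q})}$ of \cite{RS}.

\begin{proof}[Proof of Theorem \ref{thm:nineteen}]
Let $L\ge2$, and put
\[
q_t=2^{2^{t-1}},\qquad N=q_1\cdots q_L=q_L^2/2,\qquad \rho_*=\prod_{t=1}^L\rho(q_t)^4.
\]
Identify $[q_t]^2$ with $[q_{t+1}]$. For $i=1,2$, consider variables $\alpha^i_t,\beta^i_t\in[q_t]$ for $1\le t\le L$, and $\gamma^i_t,\zeta^i_t\in[q_t]$ for $2\le t\le L$. Put $\gamma^i_1=1$ and $\alpha_t=(\alpha_t^1,\alpha_t^2)\in[q_{t+1}]$. Let $\mathcal S^i_t$ and $\mathcal T^i_t$ be triangle systems on $[q_t]$ of maximum size, and let $\Lambda$ be the set of assignments satisfying
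\[
(\alpha^i_t,\beta^i_t,\gamma^i_t)\in\mathcal S^i_t\quad(1\le t\le L),\qquad
(\gamma^i_t,\zeta^i_t,\alpha_{t-1})\in\mathcal T^i_t\quad(2\le t\le L)
\]
for $i=1,2$.

Permute the values of the third coordinate of each system independently at random. For fixed values of the $\alpha^i_t$ and $\gamma^i_t$, a constraint can then be satisfied with probability $m/q_t$, where $m$ is the number of triples in its system with the given first coordinate. Each of these variables is the first coordinate of exactly one constraint. So $\EE|\Lambda|$ is the product of $\rho(q_t)q_t$ over all constraints. We may therefore fix the systems so that $|\Lambda|\ge\rho_*N^4/4$.

Take $H=K_5$. For a uniformly random member of $\Lambda$, let $\xi=(\beta,\alpha,\gamma^1,\zeta,\gamma^2)$, where each entry is the list of the corresponding variables in order of increasing $t$. The sets $X_1,\dots,X_5$ of all possible lists are ordered lexicographically, and have sizes $N^2,N^2,N/2,N^2/4,N/2$. The number of members of $\Lambda$ with two prescribed entries is bounded as follows.
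\begin{itemize}
\item Any two of $\alpha,\beta,\zeta$ determine everything. For $\beta$ and $\zeta$, start from $\gamma^i_1=1$ and recover $\alpha_1,\gamma^i_2,\alpha_2,\dots$ in turn.
\item Given $\gamma^i$ and one of $\alpha,\beta$, it remains to choose $\gamma^{3-i}$, in at most $N/2$ ways.
\item Given $\gamma^1$ and $\gamma^2$, it remains to choose $\alpha$, in at most $N^2$ ways.
\item Given $\gamma^i$ and $\zeta$, we know $\alpha_1,\dots,\alpha_{L-1}$ and hence $\gamma^{3-i}$. It remains to choose $\alpha_L$, in at most $2N$ ways.
\end{itemize}
In each case the bound is at most $N^4$ divided by the product of the sizes of the two sets. So \eqref{eq:pair} holds with $K=4/\rho_*$.

Let $\varphi:T_{19}\to\Gamma$ be a homomorphism. It sends the five intervals to $X_1,\dots,X_5$. Suppose that $\gamma^i_1,\dots,\gamma^i_t$ are constant on $\varphi(C_i)$ for $i=1,2$, and that $\alpha_1,\dots,\alpha_{t-1}$ are constant on $\varphi(A)$. This is true for $t=1$. Let $a\in\{a^-,a^+\}$, and consider the edge $ab$ and the edges from $a$ and $b$ to $C_i$. By the definition of a triangle system, the coordinate $\alpha^i_t$ of $\varphi(a)$, the coordinate $\beta^i_t$ of $\varphi(b)$ and the common value of $\gamma^i_t$ form a triple of $\mathcal S^i_t$. Hence $\varphi(a^-)$ and $\varphi(a^+)$ agree in $\alpha_t$, and so $\alpha_t$ is constant on $\varphi(A)$. If $t<L$, the same argument with $d$, $c_i^\pm$ and $\mathcal T^i_{t+1}$ shows that $\gamma^i_{t+1}$ is constant on $\varphi(C_i)$. By induction, $\varphi(a^-)=\varphi(a^+)$. Lemma \ref{lem:blowup} now gives
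\begin{equation}\label{eq:final}
\delta_{T_{19}}(\eps)\le N^{-2}\le2^{-2^L}\qquad\text{for all }\eps\le c\rho_*,
\end{equation}
where $c>0$ is an absolute constant. Since $\log(1/\rho_*)=O(\sum_{t\le L}2^{t/2})=O(2^{L/2})$, we can take $2^L=\Omega(\log^2(1/\eps))$. This proves \eqref{eq:GT}.

Finally, suppose that $1/\delta_{T_{19}}(\eps)\le\exp(\log^C(1/\eps))$ for all small $\eps$. Then \eqref{eq:final} gives $\log(1/\rho_*)=\Omega(2^{L/C})$. So for every large $L$, some $t\le L$ satisfies
\[
\log(1/\rho(q_t))\ge2^{L/(2C)}\ge(\log q_t)^{1/(2C)}.
\]
The middle term tends to infinity with $L$, so infinitely many different $t$ occur.
\end{proof}

\end{document}
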